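# The h-principle for embedded transverse surfaces in Engel manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gompf proved that every torus with trivial normal bundle in an oriented Engel manifold is isotopic to a transverse torus. We prove the complete h-principle (parametric, relative and $C^0$-dense) for embedded transverse surfaces in every Engel manifold. The Engel structure is not deformed and need not be overtwisted or orientable. In particular, all formal invariants of transverse tori are realized, and formally isotopic transverse tori are transversely isotopic. This answers questions of Gompf and Kegel.

## 1. Introduction

An *Engel structure* on a 4-manifold $M$ is a plane field $\mathcal D$ such that $\mathcal E=[\mathcal D,\mathcal D]$ has rank 3 and $[\mathcal E,\mathcal E]=TM$. It determines a line field $\mathcal W\subset\mathcal D$ by the condition $[\mathcal W,\mathcal E]\subset\mathcal E$.

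Let $\Sigma$ be a closed surface, possibly disconnected or nonorientable. An embedding $f:\Sigma\to M$ is *transverse* if $df(T\Sigma)\cap\mathcal D=0$. A *formal transverse embedding* is an embedding $f$ with a path of bundle monomorphisms $F_s:T\Sigma\to f^*TM$, $s\in[0,1]$, such that $F_0=df$ and $F_1(T\Sigma)\cap\mathcal D=0$. It is *holonomic* at the points where $F_s$ is independent of $s$.

### Previous results

Transverse *immersions* satisfy the h-principle, by del Pino–Presas [PP]; see Bhowmick [B] for general bracket-generating distributions. Embedded transverse *curves* satisfy it in dimension at least 4, by Martínez-Aguinaga–del Pino [MP].

Del Pino–Vogel [PV] constructed embedded transverse tori. Kegel [K] and Gompf [G] found infinite families that are smoothly but not transversely isotopic. The strongest results known to us are Gompf's, for oriented Engel structures.

* Every torus with trivial normal bundle is $C^0$-small isotopic to a transverse torus [G, Theorem 1.1].
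* A transverse torus has a tangent framing and a normal framing. They are measured by classes $\Delta_T,\Delta_\nu\in H^1(T^2)$, the second relative to a Seifert solid. The sum $\Delta_T+\Delta_\nu$ reduces mod 2 to a smooth isotopy invariant $\Delta_{\rm spin}$ [G, §4.1].
* An isotopy between transverse tori extends to a path of formal transverse embeddings between them if and only if four obstructions vanish. These are the framing differences $D_T,D_\nu\in H^1(T^2)$ and two secondary integers [G, §4.2].
* In a fixed Engel structure, each torus with trivial normal bundle realizes all but finitely many admissible normal framings with $\Delta_T=0$. Nonzero values of $\Delta_T$ are realized in special situations [G, §§5.2–5.3].
* All formal invariants are realized, and they are complete, if the Engel structure is overtwisted in a suitable sense *and is allowed to change by a homotopy* [G, §5.1].

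Kegel [K] asked whether the full h-principle holds. Gompf [G, Questions 1.7] asked about the remaining gaps and suggested that they might detect tight Engel structures.

### New results

**Theorem 1.** *For every Engel manifold and every closed surface, the inclusion of the space of transverse embeddings into the space of formal transverse embeddings is a weak homotopy equivalence.*

*More precisely, let $K=[0,1]^d$ with $d\ge0$, and let $\mathcal D_k$, $k\in K$, be a smooth family of Engel structures on $M$. Let $(f_k,F_{k,s})$ be a smooth family of formal $\mathcal D_k$-transverse embeddings, holonomic near a closed set $A\subset K\times\Sigma$. Then this family is homotopic, through such families and relative to a neighborhood of $A$, to a holonomic family. The underlying embeddings can be kept arbitrarily $C^0$-close to $f_k$ throughout.*

The first assertion follows from the second by smoothing families and taking $A=\partial K\times\Sigma$. For transverse knots in contact 3-manifolds, both the existence and the uniqueness statements are false [Be, BM].

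In the following corollaries the Engel flag is oriented. It therefore frames $TM$ up to homotopy.

**Corollary 2.** *Let a torus be embedded in an Engel manifold. Choose normal and tangent framings whose sum induces the same orientation and spin structure as the Engel framing. Then a $C^0$-small isotopy makes the torus transverse with these framings.*

*In particular, if the normal bundle is trivial, every class in $H^1(T^2)$ occurs as $\Delta_T$. Given a Seifert solid, every pair with $\Delta_T+\Delta_\nu\equiv\Delta_{\rm spin}\pmod 2$ occurs.*

**Corollary 3.** *An isotopy between transverse tori is homotopic rel endpoints to a transverse isotopy if and only if Gompf's four obstructions vanish.*

**Corollary 4.** *For every Engel structure on $\mathbb R^4$, every knot type of tori contains two transverse tori that are related by an isotopy with $D_T=D_\nu=0$ but are not transversely isotopic under any parametrizations.*

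These corollaries settle [G, Questions 1.7].

* (a) Every torus in $\mathbb R^4$, knotted or not, can be made transverse with $\Delta_T\ne0$, for every Engel structure.
* (b) The proposed linear dependence between $\Delta_T$ and a fixed translate of $\Delta_\nu$ fails.
* (c) Vanishing of all the formal obstructions implies transverse isotopy. Vanishing of the primary ones does not.

In particular, the range of the formal invariants cannot detect tightness.

### Method

We first achieve transversality to $\mathcal E$, then remove tangencies with $\mathcal W$, and finally achieve transversality to $\mathcal D$. Controlling $\mathcal E$ and $\mathcal W$ first and then working in a prolongation is also Gompf's strategy.

Our first two steps are corrugations in the style of Gromov [Gr, EM]. The first uses his idea of oscillating along a direction tangent to the distribution. The second is a variant of the compression theorem [RS]. The main new ingredient, used in the third step, is an explicit family of embedded periodic curves (Lemma 8).

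## 2. Reduction to three steps

**Conventions.** Everything depends smoothly on $k\in K$, which we suppress. Thus subsets of $\Sigma$ and $M$ are really subsets of $K\times\Sigma$ and $K\times M$. Differentials are taken with $k$ fixed, and estimates are uniform by compactness. Since $K$ is contractible, bundles depending on $k$ may be identified with fixed bundles.

All lifts and extensions of homotopies are chosen stationary near $A$ or $f(A)$. Concatenations are smoothed by reparametrization. "Small" means arbitrarily $C^0$-small.

A *flag* in a 4-dimensional vector space is a triple $\mathcal F=(\ell\subset\Pi\subset H)$ of subspaces of dimensions 1, 2, 3. Put
$$\mathcal F^1=H,\qquad \mathcal F^2=(\ell,H),\qquad \mathcal F^3=\mathcal F,$$
and call such objects *$i$-flags*. A 2-plane $P$ is *adapted*

* to $H$ if $P\not\subset H$;
* to $(\ell,H)$ if $P\not\subset H$ and $\ell\not\subset P$;
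* to $(\ell,\Pi,H)$ if $P\cap\Pi=0$.

Each condition implies the preceding one. An embedding is adapted if all its tangent planes are. Write $\mathfrak F=(\mathcal W,\mathcal D,\mathcal E)$.

An *$i$-datum* is an embedding $f$ with a path $\mathcal G_s$ of $i$-flags in $f^*TM$, such that $f$ is adapted to $\mathcal G_0$ and
$$\mathcal G_1=\mathfrak F^i,\qquad \mathcal G_s^{\,i-1}=\mathfrak F^{i-1}\ \text{ for all }s. \tag{1}$$
The last condition is empty for $i=1$. The datum is *constant* where $\mathcal G_s$ is independent of $s$.

**Proposition 5.** *Let $i\in\{1,2,3\}$. Every $i$-datum that is constant near $A$ is homotopic through $i$-data to a constant one. The homotopy can be taken stationary near $A$, with small underlying isotopy.*

*Proof of Theorem 1 from Proposition 5.* By homotopy lifting, write $F_s=\Phi_s\circ df$, where the $\Phi_s$ are automorphisms of $f^*TM$ and $\Phi_0=\mathrm{id}$. Put $\mathcal F_s=\Phi_{1-s}^{-1}\mathfrak F$. Then $f$ is adapted to $\mathcal F_0$, and $\mathcal F_1=\mathfrak F$. We deform $(f,\mathcal F_s)$ while keeping these two properties.

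Suppose inductively that $\mathcal F_s^{i-1}$ is constant. Then $(f,\mathcal F_s^i)$ is an $i$-datum. Let $(f_t,\mathcal G_{t,s})$ be the homotopy given by Proposition 5.

The group $GL_4$ acts transitively on pairs consisting of an $i$-flag and an adapted plane. Hence the map $(P,\mathcal F)\mapsto(P,\mathcal F^i)$ between spaces of adapted pairs is a fiber bundle. We can therefore lift $\mathcal G_{t,0}$ to flags $\mathcal F_{t,0}$, starting at $\mathcal F_0$, to which $f_t$ is adapted.

Together with $\mathcal F_{0,s}=\mathcal F_s$ and $\mathcal F_{t,1}=\mathfrak F$, this lifts $\mathcal G_{t,s}$ over three sides of the $(t,s)$-square. Extend the lift over the square. At $t=1$ the path of $i$-flags is constant, which completes the inductive step.

After three steps we have a homotopy $(f_t,\mathcal F_{t,s})$ with $\mathcal F_{1,s}=\mathfrak F$. Lift it to automorphisms $\Phi_{t,s}$ with
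$$\mathcal F_{t,s}=\Phi_{t,1-s}^{-1}\mathfrak F,\qquad \Phi_{0,s}=\Phi_s,\qquad\Phi_{t,0}=\mathrm{id}.$$
Then $(f_t,\Phi_{t,s}\circ df_t)$ is a homotopy of formal transverse embeddings. At $t=1$ every monomorphism in the path is transverse, so we can shrink that path to $df_1$. ∎

We prove Proposition 5 using the following observation.

**(∗)** Suppose $\mathcal G_s$ is extended to a neighborhood of $f(\Sigma)$, still satisfying (1) and constant near $f(A)$. Suppose $f_t$ is a small isotopy of $f$, stationary near $A$, and $f_t$ is adapted to $\mathcal G_{s(t)}$, where $s(t)$ runs from 0 to 1. Then $(f_t,\mathcal G|_{[s(t),1]})$ is the required homotopy.

## 3. The first two steps

Both steps use the following functions of real variables $a,\rho,\theta$:
$$J=2a\rho\cos\theta+\tfrac14\rho^2\sin2\theta,\qquad 
\Gamma=\partial_\theta J=a^2+\tfrac12\rho^2-(a+\rho\sin\theta)^2. \tag{2}$$
The modified surfaces will be small graphs in tubular neighborhoods. They are therefore embedded, however large their derivatives are.

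### 3.1. The case $i=1$

Call a path of nowhere-zero 1-forms, possibly with values in a line bundle, *elementary* if it has the form
$$\alpha_t=\alpha+t\,r\,d\phi,\qquad t\in[0,1].$$
Here $r$ is compactly supported in an open set on which the line bundle is trivial, the function $\phi$ is defined, and $\alpha\wedge d\alpha\wedge d\phi\neq0$.

**Lemma 6.** *Let $\alpha_t$ be elementary, and let $f$ be an embedding adapted to $\ker\alpha$. Let $B\subset\Sigma$ be the compact set where $f^*\alpha_t$ vanishes for some $t$. There is a small isotopy of $f$, supported arbitrarily near $B$, through embeddings adapted to $\ker\alpha$, ending at an embedding adapted to every $\ker\alpha_t$.*

*Proof.* First suppose $\Sigma$ is oriented. Near $B$ we have $f^*d\phi\ne0$. Choose a frame $Z,T$ of $T\Sigma$ there with $d\phi(Z)=0$ and $d\phi(T)=1$. Put $a=\alpha(Z)$ and $b=\alpha(T)$. On $B$ we have $a=0$ and $b\ne0$.

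The form $d\alpha$ is nondegenerate on $\ker\alpha\cap\ker d\phi$. So there are vector fields $n,R$ near $f(B)$ with
$$d\phi(n)=d\phi(R)=\alpha(n)=0,\qquad\alpha(R)=1,\qquad d\alpha(n,Z)>0 .$$
On a sufficiently small compact neighborhood $V$ of $B$, the vectors $Z,T,n,R$ form a basis and $b\neq0$. The flows of $n$ and $R$ then give tubular coordinates
$$\Psi(\sigma,u,h)=\mathrm{Fl}^n_u\,\mathrm{Fl}^R_h\,f(\sigma).$$
In these coordinates $\alpha(\partial_u)=0$, and $\phi$ depends only on $\sigma$.

Regard $Z,T$ as vector fields in these product coordinates. At $u=h=0$ we have $\partial_u(\alpha(Z))=d\alpha(n,Z)>0$. We may therefore reparametrize $u$, depending on $\sigma$, so that $\alpha(Z)=a+u$ when $h=0$. This preserves the two properties above. For small $u,h$, the function $b'=\alpha(T)$ has the sign of $b$, and $e=\alpha(\partial_h)$ is positive.

Choose a small function $\rho\geq0$, supported in the interior of $V$ and positive on $B$. For constants $\Lambda,N>0$, let $f'$ be the graph of
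$$u=\rho\sin\theta,\qquad h=\Lambda bJ/N,\qquad\text{where }\theta=N\phi .$$
For fixed $\Lambda$, as $N\to\infty$,
$$\big(f'^*\alpha_t(Z),\,f'^*\alpha_t(T)\big)=\big(a+\rho\sin\theta,\ \ b'+tr+e\Lambda b\,\Gamma\big)+O(1/N), \tag{3}$$
where $b',e,r$ are evaluated at $(\sigma,\rho\sin\theta,0)$.

Consider the main term of (3) as a function of independent variables $(\sigma,\theta,t)\in V\times S^1\times[0,1]$. On the compact set where its first component vanishes, (2) shows that $b$ times its second component equals
$$b(b'+tr)+e\Lambda b^2\big(a^2+\tfrac12\rho^2\big). \tag{4}$$
If $\rho=0$ at such a point, then $a=u=0$, $b'=b$ and $\sigma\notin B$. So $b+t'r\ne0$ for all $t'\in[0,1]$, and the first term of (4) is positive. By compactness, (4) is positive on the whole set once $\Lambda$ is large. Fix such a $\Lambda$. For large $N$, the embedding $f'$ is then adapted to every $\ker\alpha_t$.

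For the isotopy, replace $\rho$ by $\kappa\rho$ with $\kappa\in[0,1]$. At $t=0$, expression (4) is positive for every $\kappa$. So for large $N$ the whole isotopy is adapted to $\ker\alpha$.

Now drop the orientation assumption. The surface carries the line field $\ker f^*\alpha$, so its components are tori and Klein bottles. Its orientation cover, with deck involution $\iota$, therefore has a map $\psi$ to $\mathbb R/2\pi\mathbb Z$ with $\psi\circ\iota=\psi+\pi$. Carry out the construction on this cover with $\theta=N\phi+\psi$, taking $Z,n,a,u$ odd under $\iota$ and $T,R,\rho$ even. Then $h$ is even, so the graph descends to $\Sigma$. Formula (3) is unchanged. ∎

We also use McDuff's theorem [McD] in its relative, parametric, $C^0$-dense form:

> Let $(\alpha_s,\omega_s)$ be a compact family of 1-forms and 2-forms on a 4-manifold, with values in a flat line bundle, such that $\alpha_s\wedge\omega_s\ne0$. Suppose $\omega_s=d\alpha_s$ near a closed subset of (parameters)$\times M$ with relatively compact complement. Then $\alpha_s$ can be $C^0$-approximated, relative to a neighborhood of that subset, by forms $\alpha_s'$ with $\alpha'_s\wedge d\alpha'_s\neq0$.

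This is an instance of convex integration for open ample relations [EM, Theorem 18.4.1]. Indeed, along the principal subspace of a covector $\tau$, the form $\alpha\wedge d\alpha$ changes by $\alpha\wedge\tau\wedge\eta$. This is a linear function of $\eta$ of rank 0 or 2, so the relation is ample.

*Proof of Proposition 5 for $i=1$.* Let $\alpha:TM\to TM/\mathcal E$ be the projection. After reparametrizing, write $\mathcal G_s=\ker(\Phi_s^*\alpha)$ along $f$. Here the $\Phi_s$ are bundle automorphisms of $TM$, equal to the identity near $s=1$, near $f(A)$ and outside a compact set.

Apply McDuff's theorem to $(\Phi_s^*\alpha,\Phi_s^*d\alpha)$. Adaptedness to a hyperplane field is a $C^0$-open condition on that field. So after a homotopy of the datum we may assume $\mathcal G_s=\ker\alpha'_s$.

Fix $s_0$. Cover the compact set by finitely many charts whose four coordinates $\phi_j$ all satisfy $\alpha'_{s_0}\wedge d\alpha'_{s_0}\wedge d\phi_j\ne0$ on the closure of the chart. For $s',s''$ near $s_0$, a fixed partition of unity writes $\alpha'_{s''}-\alpha'_{s'}$ as a finite sum of $C^1$-small terms $r\,d\phi_j$, each vanishing near $f(A)$. Adding these terms one at a time gives elementary paths.

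Hence, after subdividing $[0,1]$, the path $\alpha_s'$ is homotopic rel endpoints to a finite concatenation of elementary paths. For each of them in turn, first move the embedding by Lemma 6, and then traverse the elementary path with the embedding fixed. The set $B$ is always disjoint from $A$. Now (∗) applies. ∎

### 3.2. The case $i=2$

Call a path of line fields $\ell_t\subset\mathcal E$ *elementary* if it is constant outside a compact subset of a chart, and in that chart
$$\ell_t=\langle w-t\,r\,e_2\rangle .$$
Here $w,e_1,e_2$ is a frame of $\mathcal E$, and some function $\phi$ satisfies $d\phi(w)=1$ and $d\phi(e_1)=d\phi(e_2)=0$.

**Lemma 7.** *Let $\ell_t$ be elementary, and let $f$ be an embedding adapted to $(\ell_0,\mathcal E)$. Let $B$ be the set where $f$ is tangent to some $\ell_t$. There is a small isotopy of $f$, supported arbitrarily near $B$, through embeddings adapted to $(\ell_0,\mathcal E)$, ending at an embedding adapted to every $(\ell_t,\mathcal E)$.*

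*Proof.* Near $B$, the line $df(T\Sigma)\cap\mathcal E$ is spanned by a unique vector $v=w+ae_1+be_2$. On $B$ we have $a=0$ and $b\ne0$. Over a small compact neighborhood $V$ of $B$ on which $b\ne0$, choose tubular coordinates $(\sigma,u,h)$ with $\partial_u=e_1$ and $\partial_h=e_2$ along the surface. With $\rho$ as before, take the graph of
$$u=-\rho\cos\theta/N,\qquad h=\Lambda bJ/N,\qquad \text{where }\theta=N\phi(f(\sigma)).$$

Let $Z$ locally span $df(T\Sigma)\cap\ker d\phi$, so that $Z\notin\mathcal E$. Up to $O(1/N)$, the tangent plane of the graph is spanned by $Z$ and
$$w+(a+\rho\sin\theta)e_1+(b+\Lambda b\Gamma)e_2 .$$
The plane spanned by these two vectors is adapted to $(\ell_t,\mathcal E)$ exactly when
$$(a+\rho\sin\theta,\ b+tr+\Lambda b\Gamma)\ne(0,0).$$
This is the main term of (3) with $b'=b$, $e=1$ and $r=r(f(\sigma))$. The same choices of $\Lambda$, $N$ and isotopy finish the proof. ∎

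*Proof of Proposition 5 for $i=2$.* Extend the given lines to a path of line fields $\ell_s\subset\mathcal E$ on $M$. Take it equal to $\mathcal W$ at $s=1$, near $f(A)$ and outside a compact set.

Choose a fine finite cover of this compact set by charts, a subordinate partition of unity $\chi_j$, and a fine subdivision of $[0,1]$. Traverse each subinterval $[s',s'']$ in stages, passing through the line fields
$$\ell_{s'+(s''-s')(\chi_1+\dots+\chi_j)} .$$
Each stage is supported in one chart, where all lines involved are transverse to $\ker d\phi$ for a single function $\phi$. The lines in $\mathcal E$ transverse to $\ker d\phi$ form an affine plane. So each stage is homotopic rel endpoints to a concatenation of two elementary paths. Apply Lemma 7 to each elementary path in turn, and then apply (∗). ∎

## 4. A family of periodic curves

**Lemma 8.** *For every $\delta>0$ there is a smooth family of embedded curves $\gamma_c=(y_c,p_c,q_c):\mathbb R\to\mathbb R^3$, $c\in\mathbb R$, such that*

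* (a) $\gamma_c(\tau+2\pi)=\gamma_c(\tau)+(2\pi,0,0)$;
* (b) $p_c\dot p_c-q_c\dot y_c>0$;
* (c) $\gamma_c(\tau)=(\tau,0,c)$ *for* $c\le-\delta$;
* (d) $|q_c-c|\le\delta$.

The form $p\,dp-q\,dy$ is contact on each side of the plane $p=0$, with opposite orientations on the two sides. Our curves visit both sides.

*Proof.* It suffices to treat one value of $\delta$, since we can pass to $(y_{c/\mu},\sqrt\mu\,p_{c/\mu},\mu q_{c/\mu})$ for $\mu>0$. We construct the projections $(p,q)$ and lift them.

A *loop* is a smooth $2\pi$-periodic map $(p,q):\mathbb R\to\mathbb R^2$. A *return interval* is a closed interval of length in $(0,2\pi]$ whose endpoints have the same image. Call a loop *good* if

* (i) $p\dot p>0$ wherever $q=0$;
* (ii) $(\dot p,\dot q)\ne0$ wherever $q>0$;
* (iii) $\int_I p\dot p/q\,d\tau>0$ for every return interval $I$ on which $q>0$.

A *speed* for a loop is a smooth $2\pi$-periodic function $w$ such that $qw<p\dot p$ everywhere and $\int_Iw>0$ for every return interval $I$.

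**Step 1: a speed for a good loop is a speed for all $C^1$-nearby loops.**

Suppose only that $qw<p\dot p$ for the good loop. Consider loops converging to it in $C^1$, with return intervals $I_n$ such that $\int_{I_n}w\le0$. After translating by periods and passing to a subsequence, $I_n\to I$.

The limit $I$ cannot be a point. At such a point Rolle's theorem would give $\dot p=\dot q=0$. Then $q<0$ there by (i) and (ii), so $w>0$ there, contradicting $\int_{I_n}w\le0$.

Thus $I$ is a return interval with $\int_Iw\le0$. This is impossible if $w$ is a speed. Since the pointwise inequality is also an open condition, Step 1 follows.

**Step 2: every good loop has a speed.**

By (i) and a partition of unity, there is a periodic $w_0$ with $\zeta=p\dot p-qw_0>0$. For $n\ge1$ put
$$w_n=w_0+\frac{2\zeta}{q+\sqrt{q^2+1/n}}.$$
Then $qw_n<p\dot p$. The sequence $w_n$ increases to the function $w_\infty$ that equals $w_0+\zeta/q=p\dot p/q$ where $q>0$ and equals $+\infty$ elsewhere.

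We have $\int_Iw_\infty>0$ for every return interval $I$. If $q>0$ on $I$, this is (iii). Otherwise $\max(q,0)\le C|\tau-\tau_0|$ for some $\tau_0\in I$, and the integral is $+\infty$.

Suppose that for every $n$ there is a return interval $I_n$ with $\int_{I_n}w_n\le0$. The argument of Step 1, applied to $w_0$, gives a subsequence converging to a return interval $I$. By monotonicity, $\int_Iw_j\le0$ for every $j$. This contradicts the monotone convergence theorem. Hence some $w_n$ is a speed.

**Step 3: a path of good loops.**

Consider loops of the form
$$q=m-\cos\tau,\qquad p=E(q)+G(q)\sin\tau,\qquad\text{with } E'(0)=0 .$$
At a zero of $q$ we have $\cos\tau=m$, so
$$p\ge E(0)-|G(0)|,\qquad \dot p=mG(0)+(1-m^2)G'(0). \tag{5}$$
Where $\dot q=0$ we have $q=m\pm1$ and $|\dot p|=|G(q)|$. A return interval either is a full period or has $G(q)=0$ at its endpoints. We use three families.

*Family A.* Let $-2\le m\le0$, $E=3$ and $G=q-2$.

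Zeros of $q$ occur only for $m\ge-1$. There (5) gives $p\ge1$ and $\dot p=1-2m-m^2>0$, proving (i). Since $G<0$ along the loop, (ii) holds and all return intervals are full periods. These contain points with $q<0$, so (iii) is vacuous.

*Family C.* Let $m\ge0$ and
$$E=(m+\tfrac12)^2-q^2,\qquad G=(q+m-\tfrac12)E .$$

Zeros of $q$ occur only for $m\le1$. There (5) gives $p\ge E(0)/2>0$ and $\dot p=E(0)(1-m/2)>0$, proving (i).

The only possible positive zeros of $G$ are $\frac12\pm m$. Neither equals $m+1$, and neither equals $m-1$ when $m>1$. This proves (ii).

For (iii), let $I$ be a return interval on which $q>0$. We claim that $q\ge\frac12-m$ on $I$. This is clear if $m\ge\frac12$. If $m<\frac12$, then $I$ contains no multiple of $2\pi$, since $q<0$ there. So $I$ is not a full period, and $q|_I$ is minimal at the endpoints, where it is a positive zero of $G$. This proves the claim.

Now integrate by parts:
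$$\int_I\frac{p\dot p}{q}\,d\tau=\int_I\frac{p^2\sin\tau}{2q^2}\,d\tau=\int_I\frac{EG\sin^2\tau}{q^2}\,d\tau=\int_I\frac{(q+m-\frac12)E^2\sin^2\tau}{q^2}\,d\tau>0 .$$
The terms dropped in the second equality have the form $\varphi(\cos\tau)\sin\tau$. They integrate to zero because $\cos\tau$ has equal values at the ends of $I$.

*Family B.* Fix $m=0$, and interpolate $(E,G)$ linearly from family A to family C.

The inequalities $p>0$ and $\dot p>0$ at the zeros of $q$ are preserved, giving (i). At the C end,
$$G=-(q-\tfrac12)^2(q+\tfrac12)\le0\qquad\text{for }q\in[0,1].$$
So before that end is reached, $G<0$ on $[0,1]$. This gives (ii) and makes (iii) vacuous.

Every loop contained in $\{q<0\}$ is good. Start with the constant loops $(0,m)$ for $m\le-3$. Interpolate linearly from $(0,-3)$ to the first loop of A, and then traverse A, B and C. Parametrize this path smoothly by $c\in\mathbb R$, with $c=m$ for $|c|$ large. Then $|q_c-c|$ is bounded.

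**Step 4: lifting.**

The speeds of a loop form a convex set. By Steps 1 and 2 and a partition of unity in $c$, there is a smooth family of speeds $w_c$, with $w_c=1$ for $c\ll0$. Replace $(w_c,p_c)$ by $(\lambda_c^2w_c,\lambda_cp_c)$, with $\lambda_c>0$ chosen so that the new speed has integral $2\pi$ over a period. Put $y_c(\tau)=\int_0^\tau w_c$.

Properties (a)–(d) hold for some $\delta$. By (b), each $\gamma_c$ is an immersion. If $\tau_1<\tau_2$ have the same image under $(p_c,q_c)$, then $[\tau_1,\tau_2]$ is a concatenation of return intervals, so $y_c(\tau_1)<y_c(\tau_2)$. Thus $\gamma_c$ is injective. It is proper by (a), so it is an embedding. ∎

## 5. The third step

Let $(X,\xi)$ be a contact 3-manifold, and let $\pi:\mathbb P\xi\to X$ be the bundle of lines in $\xi$. This *prolongation* carries the Engel structure $\mathcal D_l=d\pi^{-1}(l)$, with $\mathcal W=\ker d\pi$ and $\mathcal E=d\pi^{-1}\xi$. An embedding $g:\Sigma\to\mathbb P\xi$ is transverse exactly when $\pi g$ is an immersion that is not tangent at any $\sigma$ to the line $g(\sigma)$.

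In a Darboux chart with $\xi=\ker(dy-p\,dx)$, give the line $\langle\partial_x+p\partial_y+q\partial_p\rangle$ the coordinate $q$. Then
$$\mathcal D=\ker(dy-p\,dx)\cap\ker(dp-q\,dx).$$
A graph $p=P(x,y)$, $q=Q(x,y)$ is transverse exactly where its *defect*
$$c=Q-P_x-PP_y$$
is nonzero.

Sections of $SL(\xi)$ act on $\mathbb P\xi$, preserving $\mathcal W$ and $\mathcal E$. A *shear* is a path $S_t$, $t\in[0,1]$, of unipotent sections acting by $q\mapsto q+t\,r(x,y,p)$, where $r$ is compactly supported in a Darboux chart. It fixes the line $\langle\partial_p\rangle$.

**Lemma 9.** *Let $g:\Sigma\to\mathbb P\xi$ be a transverse embedding and $S_t$ a shear. Let $B$ be the set of points where some $S_tg$ is not transverse. There is an isotopy $g_t$ of transverse embeddings with $g_0=g$, such that $g_t$ is arbitrarily $C^0$-close to $S_tg$ and equals it outside any given neighborhood of $B$.*

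*Proof.* At $\sigma\in B$, the line $\xi\cap d(\pi g)(T_\sigma\Sigma)$ differs from $g(\sigma)$ but equals some $S_tg(\sigma)$. Hence neither it nor $g(\sigma)$ is the fixed line $\langle\partial_p\rangle$. So on a neighborhood $V$ of $B$ the functions $(x,y)$ are local coordinates, and $S_tg$ is locally a graph $(P,Q)$.

The defect is nonzero at $t=0$, so $V$ splits into two disjoint open sets according to its sign. We describe the construction on the set where it is negative. On the other set, conjugate by the Engel symmetry $(x,y,p,q)\mapsto(x,-y,-p,-q)$.

From now on treat $t$ as one more suppressed parameter. The set $\{c\ge0\}$ is compact in $V$ and disjoint from $\{t=0\}$.

**Step 1: confining the problem to thin slabs.**

Choose $\rho\ge0$, compactly supported in $V\cap\{t>0\}$, with $\rho>c$ on $V$. Keep $Q$, and replace $P$ by
$$P'=P+\rho\sin(Nx)/N .$$
For large $N$ this is a small displacement along $\partial_p$, which is nowhere tangent to the surface over $V$. So the surface stays embedded.

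Let $c'$ be the new defect. On the *walls* $Nx\in2\pi\mathbb Z$ we have $c'=c-\rho<0$. Therefore $\{c'\ge0\}$ is a compact subset of $\operatorname{supp}\rho$ that misses the walls.

**Step 2: coordinates in the slabs.**

Let $V'\Subset V$ be an open neighborhood of $\operatorname{supp}\rho$, independent of $N$, and let $V''$ be $V'$ minus the walls. The vector field $\partial_x+P'\partial_y$ on $V$ is bounded on compact sets, uniformly in $N$. So for large $N$, its backward trajectory from any point of $V''$ reaches a wall without leaving $V$. Fix such an $N$.

Define $Y:V''\to\mathbb R$ to be the value of $y$ where this trajectory first reaches a wall. Then $(x,Y)$ are local coordinates on $V''$. Writing $y=\eta(x,Y)$, we have
$$\eta_Y>0,\qquad\eta_x=P',\qquad\eta_{xx}=P'_x+P'P'_y .$$
Define $\Psi:V''\times\mathbb R^2\to\mathbb P\xi$ by sending $(x,Y,\tilde p,\tilde q)$ to the point with the same $x$ and
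$$y=\eta,\qquad p=\eta_x+\eta_Y\tilde p,\qquad q=\eta_{xx}+2\eta_{xY}\tilde p+\eta_{YY}\tilde p^2+\eta_Y\tilde q .$$
This is a local diffeomorphism. By direct substitution, it pulls $\mathcal D$ back to the common kernel of
$$\tilde\alpha=dY-\tilde p\,dx,\qquad\tilde\beta=d\tilde p-\tilde q\,dx .$$
Our surface is the image of the section $\tilde p=0$, $\tilde q=\tilde c$, where $\tilde c=c'/\eta_Y$. Thus over compact subsets of $V''$, the map $\Psi$ identifies a neighborhood of this section with a tubular neighborhood of the corresponding part of the embedded surface.

**Step 3: inserting the curves.**

Choose an open neighborhood $O\Subset V''\cap\{t>0\}$ of $\{\tilde c\ge0\}$. Take $\delta$ so small that $\tilde c<-\delta$ on the frontier of $O$, and let $\gamma_c$ be given by Lemma 8. For $\lambda>0$, replace the section over $O$ by
$$(x,Y)\longmapsto\big(x,\ \lambda^2y_c(\tau),\ \lambda p_c(\tau),\ q_c(\tau)\big),\qquad \tau=Y/\lambda^2,\quad c=\tilde c(x,Y). \tag{6}$$
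The first two entries denote the point of $V''$ reached by flowing along $\partial_Y$ for time $\lambda^2(y_c(\tau)-\tau)$. This time is $O(\lambda^2)$ by (a).

By (c), formula (6) agrees with the old section near the frontier of $O$. By (a) and (d), it differs from the old section by at most $\delta+O(\lambda)$. Choosing first $\delta$ and then $\lambda$ small makes the change small and keeps it inside the tubular neighborhood.

*Transversality.* The parameter $c$ ranges over a compact interval, and $\partial_c\gamma_c$ is periodic in $\tau$, hence bounded. So (6) pulls the two forms back to
$$\tilde\alpha=\big(\dot y_c+O(\lambda^2)\big)dY-\big(\lambda p_c+O(\lambda^2)\big)dx,$$
$$\tilde\beta=\big(\lambda^{-1}\dot p_c+O(\lambda)\big)dY-\big(q_c+O(\lambda)\big)dx .$$
Therefore
$$\tilde\alpha\wedge\tilde\beta=\big(p_c\dot p_c-q_c\dot y_c+O(\lambda)\big)\,dY\wedge dx .$$
By (b), this is nowhere zero for small $\lambda$, so (6) is a transverse immersion. Outside $O$ the surface was already transverse.

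*Injectivity.* It suffices to check this inside the tubular neighborhood, near $\overline O$, where (6) is valid. Suppose two points have the same image. They then lie on one segment of a $\partial_Y$-trajectory, and their parameters satisfy
$$|\tau-\tau'|\le C,\qquad |c-c'|\le C\lambda^2|\tau-\tau'|,\qquad\gamma_c(\tau)=\gamma_{c'}(\tau'),$$
with $C$ independent of $\lambda$. The curves $\gamma_c$ are embedded. So by periodicity and compactness there is $\kappa>0$ with
$$\kappa|\tau-\tau'|\le|\gamma_c(\tau)-\gamma_c(\tau')|=|\gamma_{c'}(\tau')-\gamma_c(\tau')|\le C'\lambda^2|\tau-\tau'| .$$
For small $\lambda$ this forces $\tau=\tau'$, so the two points coincide.

Nothing was changed near $t=0$ or outside $V$. This proves the lemma. ∎

*Proof of Proposition 5 for $i=3$.* The datum consists of planes $\mathcal W\subset\Pi_s\subset\mathcal E$ along $f$, with $f$ transverse to $\Pi_0$ and $\Pi_1=\mathcal D$. In particular, $f$ is nowhere tangent to $\mathcal W$. Thicken $f(\Sigma)$ to an open hypersurface $X$ transverse to $\mathcal W$. It carries the contact structure $\xi=\mathcal E\cap TX$.

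The lines $g_s=\Pi_s\cap TX$ define embeddings $g_s:\Sigma\to\mathbb P\xi$, and $g_0$ is transverse. The developing map sends a point of $M$ near $X$ to the line obtained by projecting $\mathcal D$ to $X$ along the orbits of $\mathcal W$. It is an Engel diffeomorphism from a neighborhood of $f(\Sigma)$ to a neighborhood of $g_1(\Sigma)$, and it takes $f$ to $g_1$ ([Mo]; [G, §2.3.2]). We identify these neighborhoods.

By homotopy lifting and extension, write $g_s=\Theta_sg_0$. Here the $\Theta_s$ are compactly supported sections of $SL(\xi)$, equal to the identity at $s=0$ and near $f(A)$.

After a homotopy rel endpoints, which changes the datum by a homotopy, we may assume that $\Theta_s$ is obtained by applying finitely many shears in succession. To see this, fragment the path as in §3.2. Each stage is then left multiplication by a path near the identity, supported in one Darboux chart. Three nonzero nilpotent matrices with distinct kernels form a basis of $\mathfrak{sl}_2$. By the inverse function theorem, each stage is therefore homotopic to a succession of three unipotent paths, with no larger support. Each of these is a shear in suitable Darboux coordinates, because linear symplectic changes of $(x,p)$ lift to contactomorphisms.

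Apply Lemma 9 to the shears in turn, starting with $g_0$. We obtain transverse embeddings $g'_s$ with $g'_0=g_0$, such that $\Theta_s^{-1}g'_s$ is arbitrarily $C^0$-close to $g_0$ and equals $g_0$ near $A$. Put
$$f_s=\Theta_1\Theta_s^{-1}g'_s,\qquad\mathcal G_s=(\Theta_1\Theta_s^{-1})_*\mathfrak F .$$
Then $f_s$ is a small isotopy of $g_1=f$, so it lies in the neighborhood identified with part of $M$. It is stationary near $A$ and adapted to $\mathcal G_s$.

The flags $\mathcal G_s$ satisfy (1). Their middle plane along $f$ is $d\pi^{-1}(\Theta_s\Theta_1^{-1}g_1)=d\pi^{-1}(g_s)=\Pi_s$. Hence (∗) applies. ∎

This completes the proof of Theorem 1.

## 6. Proofs of the corollaries

A formal transverse torus has a tangent framing, pulled back from $TM/\mathcal D$ by $F_1$. It also has a normal framing: identify $\mathcal D$ with the normal bundle of $F_1$, and transport its framing back along $F_s$. Both framings are preserved by formal homotopies. In the holonomic case they are the usual ones.

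*Proof of Corollary 2.* The sum of the given framings is homotopic to the Engel framing of $f^*TM$. This holds over the 1-skeleton because the spin structures agree, and over the 2-cell because $\pi_2SO(4)=0$. Such a homotopy defines a path $F_s$, making $f$ a formal transverse embedding with the given framings. Apply Theorem 1 with $d=0$.

For the last two assertions, note that $H^1(T^2;\mathbb Z)\to H^1(T^2;\mathbb Z/2)$ is onto. So every tangent framing has a compatible normal framing. The compatibility condition is exactly the stated congruence [G, §4.1.4]. ∎

*Proof of Corollary 3.* If the obstructions vanish, the isotopy extends to a path of formal transverse embeddings that is holonomic near its ends [G, §4.2]. Apply Theorem 1 with $d=1$ and $A=\partial K\times T^2$. Conversely, a homotopy to a transverse isotopy yields such an extension by homotopy lifting. ∎

Corollary 4 needs a parity statement.

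**Lemma 10.** *Let $f_t:T^2\to\mathbb R^4$, $t\in S^1$, be a loop of embeddings, and let $\nu_t$ be a loop of nowhere tangent vector fields along them. Then $\nu:T^2\times S^1\to\mathbb R^4\setminus0$ has even degree.*

*Proof.* We may assume that $\nu$ is a unit normal field. For small $\epsilon$, the tubular neighborhood theorem shows that
$$\Xi_\nu(\sigma,\sigma',t)=f_t(\sigma)-f_t(\sigma')+\epsilon\big(\nu_t(\sigma)+\nu_t(\sigma')\big)$$
never vanishes. Exchanging $\sigma$ and $\sigma'$ turns $\Xi_\nu$ into $-\Xi_{-\nu}$. This map is homotopic to $\Xi_\nu$, because $-\mathrm{id}\in SO(4)$ and $\nu$ can be rotated to $-\nu$ in the oriented normal bundle. So the pullback $\beta\in H^3(T^2\times T^2\times S^1)$ of the generator of $H^3(\mathbb R^4\setminus0)$ is invariant under the exchange.

Let $a,b$, $a',b'$ and $z$ be the standard degree-one generators of the three factors. The only basis monomials of degree three that restrict nontrivially to $\{\sigma=\sigma'\}$ are $abz$, $a'b'z$, $ab'z$ and $a'bz$. They all restrict to $abz$, and the exchange swaps them in pairs. So the restriction of $\beta$ is even. On $\{\sigma=\sigma'\}$ we have $\Xi_\nu=2\epsilon\nu$, which proves the lemma. ∎

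*Proof of Corollary 4.* In $\mathbb R^4$ every torus has trivial normal bundle, and $\Delta_\nu$ is independent of the Seifert solid [G, §4.1]. By Corollary 2, choose a transverse $f_0$ in the given knot type with $\Delta_T$ and $\Delta_\nu$ linearly independent.

Identify $\mathbb R^4$ with the quaternions. Let $\chi:T^2\times[0,1]\to S^3$ have degree one and equal 1 outside a small interior ball. Then $(f_0,\chi_s\cdot df_0)$ is a formal transverse embedding. It has the same framings as $f_0$, since framings are determined on the 1-skeleton. Theorem 1 deforms it to a transverse embedding $f'$ by an isotopy with $D_T=D_\nu=0$.

Suppose $f'$ is transversely isotopic to $f_0\circ\varphi$ for some diffeomorphism $\varphi$ of $T^2$. Then $\varphi^*$ fixes $\Delta_T$ and $\Delta_\nu$. So $\varphi^*$ is the identity, and $\varphi$ is isotopic to the identity. We obtain a formal homotopy $(f_t,F_{t,s})$ from $(f_0,\chi_s\cdot df_0)$ to $(f_0,df_0)$.

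Let $W:\mathbb R^4\to\mathbb R^4\setminus0$ span $\mathcal W$. By homotopy lifting, there are vector fields $\nu_{t,s}$, nowhere in the image of $F_{t,s}$, with
$$\nu_{0,s}=\chi_s\cdot(W\circ f_0),\qquad\nu_{t,1}=W\circ f_t,\qquad\nu_{1,s}=W\circ f_0 .$$
At all four corners of the $(t,s)$-square the field is $W\circ f_0$. So each side gives a map $T^2\times S^1\to\mathbb R^4\setminus0$, and the signed sum of the four degrees is zero.

The sides $s=1$ and $t=1$ have degree zero, since they factor through $\mathbb R^4$. The side $t=0$ has degree $\pm1$. Hence the side $s=0$ has odd degree. It is a nowhere tangent field along the loop of embeddings $f_t$, which contradicts Lemma 10. ∎
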